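\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Counting overlattices of tree lattices by recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lim proved that a cocompact tree lattice has at most $C_0n^{C_1\log^2 n}$ overlattices of index $n$. We give a
one-page elementary proof, which yields the stronger bound $C_0n^{C_1\log n}$. Her example in the $2p$-regular tree
shows that this bound is optimal up to the constants.

\medskip

Lim a montr\'e qu'un r\'eseau cocompact d'un arbre poss\`ede au plus $C_0n^{C_1\log^2 n}$ surr\'eseaux d'indice $n$.
Une preuve \'el\'ementaire d'une page fournit ici la majoration plus forte $C_0n^{C_1\log n}$, optimale aux constantes
pr\`es.
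\end{abstract}

\paragraph{Introduction.}
Let $T$ be a locally finite tree. A cocompact lattice $\Gamma$ in $\Aut(T)$ can be the first term of an infinite
ascending chain of lattices, as Bass and Kulkarni discovered \cite{BK}. In a semisimple Lie group without compact
factors, the Kazhdan--Margulis theorem forbids this. Still, the number $u_\Gamma(n)$ of lattices in which $\Gamma$ has
index $n$ is finite, and Bass and Lubotzky asked how fast it grows (\cite{BL}; see also \cite[Question 42]{FHT}).

The main theorem of Lim's paper \cite{Li} is the estimate $u_\Gamma(n)\leq C_0n^{C_1\log^2 n}$. Her proof identifies
overlattices with isomorphism classes of coverings of graphs of groups. It counts these using Pyber's enumeration of
finite groups \cite{P} and the Guralnick--Lucchini bound on numbers of generators, both of which rest on the
classification of finite simple groups. Lim and Thomas carried the covering method over to polyhedral complexes
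\cite{LT}. We know of no other proof, and of no better general bound.

\paragraph{}
We prove a stronger form of Lim's theorem, and then check on her example that it is sharp. Logarithms are to base 2.

\begin{theo}\label{A}
For every cocompact lattice $\Gamma$ in $\Aut(T)$ there are constants $C_0,C_1>0$ such that
$$u_\Gamma(n)\leq C_0\,n^{C_1\log n}\qquad\text{for all } n\geq 1.$$
\end{theo}

This contains Theorem 0.1 of \cite{Li}, as well as the upper bound that Theorem 0.2 of \cite{Li} gives for the
following lattice.

\begin{theo}\label{B}
Let $p$ be a prime and $T$ the $2p$-regular tree. Suppose that the quotient graph of groups of $\Gamma$ is a single
loop, with vertex group $\mathbb{Z}/p\mathbb{Z}$ and trivial edge group. Then for all $k\geq3$,
$$p^{(k-3)(k-4)/10}\;\leq\; u_\Gamma(p^k)\;\leq\; p^{(k+2)(3k+4)/8}.$$
\end{theo}

By the left inequality, the exponent in Theorem \ref{A} cannot be lowered to $o(\log n)$. The right inequality explains
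why we do not recover the lower bound $p^{k(k-3)/2}$ stated in the June 2005 text of \cite{Li}: that bound is false for
$k\geq23$. (All our references to \cite{Li} are to that text. We make no claim about the constant in later versions.)

The idea for Theorem \ref{A} is to avoid determining the vertex stabilizers of an overlattice as abstract groups, which
is the expensive step in \cite{Li}. We choose $O(\log n)$ generators and record only how each of them moves past
finitely many fixed elements of $\Gamma$. Each such rule takes $O(\log n)$ bits. The rules compute the action of the
generators on balls of radius $r+1$ from their action on balls of radius $r$, so they determine the overlattice. The
whole proof consists of Sections 1 and 2.1, and it quotes no outside result.

\medskip

\textit{Acknowledgements:} Lemma \ref{cube} is the cube-doubling argument of Babai and Szemer\'edi \cite{BS}; statements
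of this kind go back to Erd\H{o}s and R\'enyi \cite{ER}. Describing tree automorphisms by recursive rules is the basic
device of the theory of automaton groups. It was applied to commensurators of tree lattices by Macedo\'nska,
Nekrashevych and Sushchansky \cite{MNS} and by Glasner and Mozes \cite{GM}. Section 2.2 follows \cite{Li} in using
$p$-groups with a shift on their generators. The structural facts about these groups that we reprove there go back to
Sims \cite{Si} and Glauberman \cite{Gl}.

\section{Preliminaries}

This section fixes notation and proves the one fact about finite groups needed for Theorem \ref{A}.

\paragraph{1.1. Cocompact lattices and overlattices}
We write $B(x,r)$ for the set of vertices of $T$ at distance at most $r$ from $x$. A subgroup $\Gamma$ of $\Aut(T)$ is a
\textit{cocompact lattice} if it has finitely many orbits of vertices and its vertex stabilizers $\Gamma_x$ are finite.
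An \textit{overlattice} of $\Gamma$ is a subgroup $G$ of $\Aut(T)$ containing $\Gamma$ with finite index. As in
\cite{Li}, lattices and overlattices are taken to act without inversions, but this matters only in Section 2.2.

Fix $\Gamma$ and a set $F$ of representatives for its orbits of vertices. For each vertex $y$, let $\bar y\in F$ be its
representative, and fix $\gamma_y\in\Gamma$ with $\gamma_y\bar y=y$. Put
$$M=\max_{x\in F}|\Gamma_x|,\qquad D=\sum_{x\in F}|B(x,1)|.$$
If $[G:\Gamma]\leq n$, then $[G_x:\Gamma_x]\leq n$ because $\Gamma_x=G_x\cap\Gamma$. Hence $|G_x|\leq Mn$ for $x\in F$.

\paragraph{1.2. Short products in finite groups}
The \textit{subproducts} of a sequence $s=(s_1,\dots,s_m)$ in a group are the elements
$s^\varepsilon=s_1^{\varepsilon_1}\cdots s_m^{\varepsilon_m}$ with $\varepsilon\in\{0,1\}^m$.

\begin{lem}\label{cube}
If $K$ is a finite group and $m\geq2\lfloor\log|K|\rfloor$, then $K$ is the set of subproducts of some sequence of
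length $m$.
\end{lem}

\noindent\textit{Proof.}
Take a longest sequence $(h_1,\dots,h_l)$ in $K$ whose $2^l$ subproducts are distinct, and let $C$ be the set of these
subproducts. Then $l\leq\log|K|$. No $g\in K$ can be appended to the sequence, so $Cg$ meets $C$, that is,
$g\in C^{-1}C$. Hence $(h_l^{-1},\dots,h_1^{-1},h_1,\dots,h_l)$, padded with 1's, has the required property. \qed

\section{Main results}

\paragraph{2.1.}
We prove Theorem \ref{A} in the following explicit form.

\begin{theo}\label{main}
Let $n\geq1$ and $m=2\lfloor\log(Mn)\rfloor$. Then $\Gamma$ has at most $(2^mD)^{D(m+|F|)}$ overlattices of index at
most $n$.
\end{theo}

The logarithm of this bound is $4D\log^2n+O(1+\log n)$, so Theorem \ref{A} follows, with $C_1=5D$.

\medskip

\noindent\textit{Proof.}
We attach a table to each overlattice $G$ of index at most $n$, and show that the table determines $G$.

\medskip

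\textit{Generators.} For each $x\in F$, form a list $A_x$ of $m+|F|$ elements of $G$, consisting of
\begin{itemize}
\item a sequence $s_x$ of length $m$ whose set of subproducts is $G_x$ (Lemma \ref{cube});
\item for each $w\in F$, an element $t_{x,w}\in G$ sending $x$ to $w$, or $t_{x,w}=1$ if there is none.
\end{itemize}
Every member of $A_x$ sends $x$ into $F$. Every $g\in G$ can be written as
\begin{equation}\label{nf}
g=\gamma_z\,t_{x,\bar z}\,s_x^{\varepsilon},\qquad\text{where } z=gx \text{ and } \varepsilon\in\{0,1\}^m.
\end{equation}
Indeed, $\gamma_z^{-1}g$ sends $x$ to $\bar z$, so it lies in $t_{x,\bar z}G_x$. In particular $\Gamma$ and $A_x$
generate $G$.

\medskip

\textit{The table.} Let $x\in F$, let $a$ be a member of $A_x$, and let $y\in B(x,1)$. Applying (\ref{nf}) to the element
$a\gamma_y$ and the vertex $\bar y$, we write
\begin{equation}\label{rule}
a\,\gamma_y=\gamma_z\,t_{\bar y,\bar z}\,s_{\bar y}^{\varepsilon},\qquad\text{where } z=ay.
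\end{equation}
The table of $G$ records one such pair $(z,\varepsilon)$ for each $x$, each $y$ and each position in the list $A_x$.
It has $D(m+|F|)$ entries. Since $ax\in F$, the vertex $z$ lies in $\bigcup_{w\in F}B(w,1)$, a set of at most $D$
vertices that does not depend on $G$. So there are at most $(2^mD)^{D(m+|F|)}$ possible tables.

\medskip

\textit{The table determines the group.} Suppose that $G$ and $G'$ have the same table. For a member $a$ of $A_x$, let
$a'$ be the member in the same position of the corresponding list for $G'$. We show by induction on $r$ that
\begin{center}
for all $x\in F$ and all $a$ in $A_x$, the automorphisms $a$ and $a'$ agree on $B(x,r)$.
\end{center}
For $r=0$ this holds because the entry with $y=x$ records $ax$.

Assume it for $r$, and take $x$, $a$ and $y\in B(x,1)$. Compare the identities (\ref{rule}) for $G$ and for $G'$, which
involve the same $z$ and $\varepsilon$. Each factor of $s_{\bar y}^{\varepsilon}$ fixes $\bar y$, so it maps
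$B(\bar y,r)$ onto itself. By the induction hypothesis, these factors and $t_{\bar y,\bar z}$ agree on $B(\bar y,r)$ with
their counterparts in $G'$. Hence the two right-hand sides agree on $B(\bar y,r)$, and so $a$ and $a'$ agree on
$\gamma_yB(\bar y,r)=B(y,r)$. As $y$ runs over $B(x,1)$, these balls cover $B(x,r+1)$. This completes the induction.

Since $T$ is connected, $a=a'$ for all members of all the lists. Therefore $G=G'$. \qed

\medskip

\textit{Remark.} The absence of circuits in $T$ was never used. Theorem \ref{main} holds, with the same proof, for every
connected locally finite simplicial graph, and hence for every connected locally finite simplicial complex.

\paragraph{2.2.}
We turn to the example of Theorem \ref{B}, for which we use the standard correspondence between HNN extensions and
actions on trees with quotient a loop \cite[I.5]{S}. Here $\Gamma=\langle\sigma\rangle*\langle\tau\rangle$, where
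$\sigma$ has order $p$ and generates the stabilizer of a vertex $o$, and $\tau$ has infinite order. The group $\Gamma$ is
transitive on vertices and on unoriented edges. We orient each edge from $\gamma o$ to $\gamma\tau o$
($\gamma\in\Gamma$). Thus $o$ has $p$ outgoing edges, to the vertices $\sigma^i\tau o$, and $p$ incoming edges, from the
vertices $\sigma^i\tau^{-1}o$. If $\Gamma\subset G\subset\Aut(T)$, then $G=\Gamma G_o$, so $[G:\Gamma]=|G_o|/p$. We write
$[g,h]=ghg^{-1}h^{-1}$.

\medskip

\noindent\textit{Proof of the lower bound in Theorem \ref{B}.}
Let $h=\lfloor k/5\rfloor$. Choose arbitrary scalars $c_{s,l}\in\F_p$ for $k-h\leq s<k$ and $h<l<s-h$. The number of
these scalars is
$$\sum_{s=k-h}^{k-1}(s-2h-1)=\frac{h(2k-5h-3)}{2}\geq\frac{(k-4)(k-3)}{10}.$$
It suffices to build an overlattice of index $p^k$ from which they can be recovered.

On the $\F_p$-vector space $P$ with basis $e_0,\dots,e_k$, define a bilinear map $\beta:P\times P\to P$ by
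$$\beta(e_i,e_{i+s})=\sum_{h<l<s-h}c_{s,l}\,e_{i+l}\qquad(k-h\leq s<k,\quad 0\leq i\leq k-s),$$
and by $0$ on all other pairs of basis vectors. Its values lie in the span $W$ of the $e_j$ with $h<j<k-h$, and
$\beta(W,P)=\beta(P,W)=0$. Therefore $x\cdot y=x+y+\beta(x,y)$ is a group law on $P$.

The span $P_1$ of $e_0,\dots,e_{k-1}$ and the span $P_2$ of $e_1,\dots,e_k$ contain $W$, so they are subgroups of index
$p$. The linear map $\varphi:P_1\to P_2$ given by $e_i\mapsto e_{i+1}$ satisfies
$\beta(\varphi x,\varphi y)=\varphi\beta(x,y)$, so it is a group isomorphism. Since $\beta$ vanishes on the span of
$e_0$ and $e_k$, the element $e_0+e_k$ has order $p$, and its powers form a transversal of both $P_1$ and $P_2$.

Let $G=\langle P,\tau\mid \tau x\tau^{-1}=\varphi(x),\ x\in P_1\rangle$ act on its Bass--Serre tree $T'$, and let $o'$ be
the base vertex, with stabilizer $P$. The homomorphism $\Gamma\to G$ given by $\sigma\mapsto e_0+e_k$ and
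$\tau\mapsto\tau$ induces an equivariant graph morphism $T\to T'$ with $o\mapsto o'$. By the transversal property, it maps
the neighbours of $o$ bijectively onto those of $o'$. It is thus a covering of trees, hence an isomorphism. We use it to
identify $T'$ with $T$.

We have $P\cap\tau^{-1}P\tau=P_1$. By induction, $\bigcap_{i=0}^{j}\tau^{-i}P\tau^{i}$ is the span of
$e_0,\dots,e_{k-j}$ for $j\leq k$, and is trivial for $j=k+1$. So $G$ acts faithfully on $T$, and it is an overlattice of
$\Gamma$ of index $|P|/p=p^k$.

Finally, the subgroup $G$ of $\Aut(T)$ determines $P=G_o$. It determines $e_0$, as the only
$x\in\bigcap_{i=0}^{k}\tau^{-i}P\tau^{i}$ with $x\cdot\tau^kx\tau^{-k}=\sigma$. It then determines
$e_i=\tau^ie_0\tau^{-i}$, and the scalars are read off from $[e_0,e_s]=\prod_l e_l^{c_{s,l}}$. \qed

\medskip

For the upper bound we need the structure of an arbitrary overlattice of index $p^k$. Part (a) below corresponds to
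\cite[Lemma 2.5]{Li}.

\begin{lem}\label{shift}
Let $G$ be an overlattice of $\Gamma$ of index $p^k$. There is an element $g_0\in G$ of order $p$ such that, with
$g_i=\tau^ig_0\tau^{-i}$ and $Q_s=\langle g_0,\dots,g_s\rangle$:
\begin{enumerate}
\item[(a)] $|Q_s|=p^{s+1}$ for $0\leq s\leq k$, and $Q_k=G_o$ and $Q_{k-1}=G_o\cap\tau^{-1}G_o\tau$;
\item[(b)] $[g_0,g_s]=1$ for $1\leq s\leq(k+1)/2$.
\end{enumerate}
\end{lem}

\noindent\textit{Proof.}
(a) The group $G$ preserves the orientation, since it has no inversions and $\Gamma$ is transitive on edges. Let $H_j$ be
the subgroup of $G$ fixing $o,\tau^{-1}o,\dots,\tau^{-j}o$. Then $|H_0|=p^{k+1}$ and $H_{j+1}=H_j\cap\tau^{-1}H_j\tau$.
The $p$-group $H_j$ permutes the $p$ edges entering $\tau^{-j}o$, so $[H_j:H_{j+1}]$ is $1$ or $p$.

Let $l$ be least with $H_{l+1}=H_l$, that is, such that $\tau$ normalizes $H_l$. We have $l\geq1$ because
$\sigma\notin H_1$. For $0<j<l$, the groups $H_j$ and $\tau H_j\tau^{-1}$ are distinct subgroups of index $p$ in
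$H_{j-1}$, so
\begin{equation}\label{gen}
H_{j-1}=\langle H_j,\ \tau H_j\tau^{-1}\rangle .
\end{equation}
Hence $G=\langle H_0,\tau\rangle=\langle H_{l-1},\tau\rangle$. A subgroup of index $p$ in a $p$-group is normal, so $H_l$
is normal in $H_{l-1}$, and thus in $G$. Since it fixes $o$, it fixes every vertex. So $H_l=1$ and $l=k+1$. Let $g_0$
generate $H_k$. Then (\ref{gen}) gives $Q_s=H_{k-s}$, which proves (a). Note that each element of $Q_s$ therefore has a
unique \textit{normal form} $g_0^{i_0}\cdots g_s^{i_s}$ with $0\leq i_j<p$.

(b) Suppose that $s$ is the least counterexample. Then $g_i$ and $g_j$ commute if $|i-j|<s$, and do not commute if
$|i-j|=s$. As $2s-1\leq k$, the group $Q_{2s-1}$ is a $p$-group. Take a nontrivial element $z$ of its centre, with normal
form $g_b^{i_b}\cdots g_c^{i_c}$, where $i_b,i_c\neq0$ and $b\leq c\leq 2s-1$. If $b<s$, then $g_{b+s}$ commutes with $z$
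and with $g_{b+1},\dots,g_c$, hence with $g_b$. If $b\geq s$, then $g_{c-s}$ commutes with $z$ and with
$g_b,\dots,g_{c-1}$, hence with $g_c$. Both cases are impossible. \qed

\medskip

\noindent\textit{Proof of the upper bound in Theorem \ref{B}.}
For each overlattice $G$ of index $p^k$, choose $g_0$ as in Lemma \ref{shift}. For $1\leq s\leq k$ we have
$Q_s=Q_{s-1}\rtimes\langle g_s\rangle$, so $[g_0,g_s]\in Q_{s-1}$. Record the normal forms of these $k$ commutators and of
$\sigma\in Q_k$. By (b), there are at most $p^N$ possible records, where
$$N=k+1+\sum_{(k+1)/2<s\leq k}s\;\leq\; k+1+\frac{3k^2+2k}{8}=\frac{(k+2)(3k+4)}{8}.$$

Conjugating by powers of $\tau$, we get from the record the normal form of $[g_i,g_j]$ for all $0\leq i<j\leq k$. These
determine the group laws of $Q_1,\dots,Q_k$ in turn. The quotient $G\backslash T$ is a loop, so by (a) the group $G$ is
the HNN extension of $Q_k$ in which $\tau g_i\tau^{-1}=g_{i+1}$ for $0\leq i<k$.

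Hence, if $G$ and $G'$ have the same record, there is an isomorphism $\theta:G\to G'$ that fixes $\sigma$ and $\tau$ and
maps $G_o$ onto $G'_o$. For $g\in G$ and $\gamma,\delta\in\Gamma$ we then have
$$g\gamma o=\delta o\iff\delta^{-1}g\gamma\in G_o\iff\delta^{-1}\theta(g)\gamma\in G'_o
\iff\theta(g)\gamma o=\delta o.$$
So $\theta(g)=g$ for all $g$, and $G=G'$. \qed

\medskip

\textit{Remark.} For $k\geq23$ we have $(k+2)(3k+4)/8<k(k-3)/2$. The argument for the lower bound in \cite{Li} takes for
granted that the groups $G(A)$, defined there by prescribing the commutators $[g_0,g_s]$, have order $p^{k+1}$. The proof
of Lemma \ref{shift}(b) shows that most prescriptions force a smaller order.

\end{document}
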